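\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{The final size of the sum-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum-free process builds a maximal sum-free subset $S$ of an abelian group by repeatedly adding a uniformly random element among those that create no solution of $a+b=c$. Bennett proved that on $\mathbb{Z}_{2n}$ it lasts at least $\frac16\sqrt{n\log n}$ steps with high probability, and conjectured that it lasts $(\sqrt{2/3}+o(1))\sqrt{n\log n}$ steps. We prove this conjecture. In fact we determine the final size up to a polynomially small relative error, in every abelian group of order $N$ in which $6x=0$ has $N^{o(1)}$ solutions. We also show that the final set satisfies $|S\cap -S|=(1+o(1))(3N\log N)^{1/3}$.
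\end{abstract}

\section{Introduction}

The random greedy algorithm builds an independent set in a hypergraph one vertex at a time. Each new vertex is uniform among those that would not complete an edge, and the algorithm stops when there are none. The best known example is the triangle-free process. Bohman \cite{Bo} found the order of its final size, and Bohman and Keevash \cite{BK} and Fiz Pontiveros, Griffiths and Morris \cite{FGM} found the asymptotics. For regular uniform hypergraphs with small codegrees, Bennett and Bohman \cite{BB} proved a general lower bound. Under similar hypotheses, Schillewaert and Verstra\"ete \cite{SV} used a different process to construct maximal independent sets of the size predicted for the greedy one. Keevash \cite{Ke} and a preprint of OpenAI \cite{OA} recently determined the asymptotic number of edges left by random triangle removal.

The \emph{sum-free process} on a finite abelian group $G$ is the greedy algorithm for the hypergraph of \emph{Schur triples}, the sets $\{a,b,c\}$ with $a+b=c$ (equal entries are allowed). This hypergraph has large codegrees, because a pair with difference $v$ forms an edge with both $v$ and $-v$. Bennett \cite{Be} nevertheless proved that on $\mathbb{Z}_{2n}$ the process produces at least $\frac16\sqrt{n\log n}$ elements with high probability (w.h.p.). Bennett and Priestley \cite{BP} later gave a general lower bound which tolerates such pairs and applies to this process. Bennett \cite[Conjecture 3.1]{Be} conjectured that the final size is $(\sqrt{2/3}+o(1))\sqrt{n\log n}$. As far as we know, neither the conjectured lower bound nor any upper bound of the right order has been proved.

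Define $M=M(N)$ by
\begin{equation}\label{eq:M}
\int_0^M e^{3u^2/(2N)}\,du=N,\qquad\text{so that}\qquad M^2=\frac N3\big(\log N+\log\log N+\log 3+o(1)\big).
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Let $G$ be an abelian group of order $N\to\infty$ in which $6x=0$ has $N^{o(1)}$ solutions. Then w.h.p.\ the sum-free process on $G$ ends with $M+O(N^{1/2-\kappa})$ elements. In particular, on $\mathbb{Z}_{2n}$ its final size is w.h.p.
\[
\Big(\sqrt{2/3}+o(1)\Big)\sqrt{n\log n}.
\]
\end{theorem}

The hypothesis holds for all cyclic groups, for groups of bounded rank, and for groups of order coprime to $6$.

Bennett also showed that the process chooses polynomially many pairs $v,-v$, whereas a uniformly random set of the same size has $\Theta(\log N)$. His analysis gives $\Omega(N^{1/72})$ pairs. We find the asymptotic number.

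\begin{theorem}\label{thm:pairs}
For $G$ as in Theorem \ref{thm:main}, the final set $S$ w.h.p.\ satisfies
\[
|S\cap -S|=(1+o(1))(3N\log N)^{1/3}.
\]
\end{theorem}

\section{The Process and its Random Variables}

Let $G_0=\{x\in G:6x=0\}$ and $L=|G_0|\log N=N^{o(1)}$. The notation $\tO$ hides a factor $L^{O(1)}$. An equation $jx=v$ with $1\le |j|\le3$ has at most $|G_0|$ solutions.

Let $S=S(i)$ be the set chosen in the first $i$ steps, and let $\cF_i$ be the history of these steps. Let $Q=Q(i)$ be the set of \emph{open} elements, those $q\notin S$ for which $S\cup\{q\}$ is sum-free. We write $\Delta$ for a one-step change, and put
\[
t=i/\sqrt N,\qquad p=p(t)=e^{-3t^2/2},\qquad d=|Q|/\sqrt N .
\]
Choosing $w\in Q$ removes from $Q$ exactly the set
\begin{equation}\label{eq:C}
C(w)=Q\cap\big[(w+S)\cup(w-S)\cup(-w+S)\cup\{w,2w\}\cup\{q:2q=w\}\big].
\end{equation}
For open $q,w$ we have $q\in C(w)$ if and only if $w\in C(q)$.

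The following are variants of the degree variables of \cite{Be}. For $v\in G$ and a sign $\sigma$, let
\[
X_\sigma(v)=|Q\cap(v+\sigma Q)|,\qquad Y_\sigma(v)=|Q\cap(v+\sigma S)|,
\]
\[
x_\sigma(v)=X_\sigma(v)/d^2-1,\qquad y_\sigma(v)=Y_\sigma(v)/d-t .
\]
For $v\ne0$, call $(v,-)$ \emph{live} if $v\notin S$, and call $(v,+)$ \emph{live} if $v,-v\notin S$. Let $V=Q\setminus(G_0\cup -S)$, and define vectors $x,y$ on $V$ by
\[
x(v)=x_+(v)+x_-(v)+x_+(-v),\qquad y(v)=y_+(v)+y_-(v)+y_+(-v).
\]
The three pairs appearing here are live. Finally, define symmetric matrices on $V$ by
\[
A(u,v)=\frac{1_S(u+v)+1_S(u-v)+1_S(v-u)}{d},\quad
B(u,v)=\frac{1_V(u+v)+1_V(u-v)+1_V(v-u)}{d^2}.
\]
We write $J$ for the orthogonal projection onto the constant vectors, and $\|\cdot\|_k$ for both the $\ell^k$ norm and the associated operator norm.

\section{Heuristically predicting the final size}

This section is motivation only. A typical element lies in about $3N/2$ Schur triples. If $S$ and $Q$ looked random, we would have $|Q|\approx Np$, $X_\sigma(v)\approx d^2$ and $Y_\sigma(v)\approx td$. Counting the chosen element itself, we would also have $\Delta|Q|\approx-1-3i|Q|/N$. The solution
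\[
|Q|\approx e^{-3i^2/(2N)}\Big(N-\int_0^i e^{3u^2/(2N)}\,du\Big)
\]
vanishes at $i=M$.

As observed in \cite{Be}, once $-v$ is chosen, $v$ is closed at only a third of the usual rate. This leads to the trajectories $|Q\cap-Q|\approx Np^{4/3}$, $|Q\cap-S|\approx\sqrt N\,tp^{1/3}$ and $|S\cap-S|\approx p^{-2/3}$ found there. At $i=M$ the last of these is the value in Theorem \ref{thm:pairs}.

\section{Proof Overview}

Fix
\[
\epsilon=10^{-6},\qquad k=100/\epsilon,\qquad \delta=N^{-\epsilon/10},\qquad \rho=\delta^{1/(2k)} .
\]
Thus $k$ is even and $\delta^k=N^{-10}$. Let $i_0$ be the last step with $p\ge N^{-1/2+\epsilon}$, and let $t_0,p_0$ be the values of $t,p$ at that step. Then $p_0\sim N^{-1/2+\epsilon}$ and $t_0^2\sim\frac{1-2\epsilon}3\log N$. Let $T$ be the first step at which either $i=i_0$ or one of the following conditions fails.
\begin{itemize}
\item[(a)] $\big||Q|-Np\big|\le\delta Np$.
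\item[(b)] $|x_\sigma(v)|\le\delta$ for all $v\neq0$ and both signs, and $|y_\sigma(v)|\le\delta$ for all live $(v,\sigma)$.
\item[(c)] $|y(v)|\le\delta^2$ for all $v\in V$.
\item[(d)] $|\{q\in Q:v+jq\in S\}|\le L^2d$ whenever $j=\pm2$, or $j=\pm1$ and $v\ne0$.
\item[(e)] Each $v\ne0$ has at most $L^3$ representations $\pm s\pm s'$ with $s,s'\in S$, and satisfies $|Q\cap(v+(S\cap-S))|\le L^3$.
\item[(f)] $\|A-3tJ\|_2\le\rho$ and $\|B-3J\|_2\le\rho$.
\end{itemize}

\begin{proposition}\label{prop:track}
W.h.p.\ (a)--(f) hold at step $T$, and consequently $T=i_0$.
\end{proposition}

We prove this in Sections \ref{sec:prelim}--\ref{sec:spec}. The main obstacle identified in \cite{Be} is that $|S\cap-S|$ eventually exceeds the degrees. Condition (e) avoids it, since few of these elements matter at any one $v$. Condition (f) stops the errors in the degrees from growing. The idea that averaging over neighbours controls such errors comes from \cite{BK,FGM}. We prove (f) by the usual comparison of closed walks with eigenvalues, as in \cite{CGW}.

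In Sections \ref{sec:left}--\ref{sec:finish} we freeze the process at step $i_0$ and compare its remainder with a process on a tree. This part follows the scheme developed for random greedy matchings in \cite{Ke,OA}. From \cite{Ke} we take the recursive test with merged lists, the coupling up to the first repeated label, and the use of interpolation to prove $\ell^k$ stability. Recursive tests of this kind go back to \cite{Sp,YYI}. Our constraints have sizes two and three, so the matching theorems do not apply, and we prove all the estimates that we need.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:C}
At any step $i\le i_0$ at which (a)--(e) hold, we have the following.
\begin{itemize}
\item[(i)] For $q,q'\in Q$ with $q'\ne\pm q$, we have $|C(q)|=\tO(d)$ and $|C(q)\cap C(q')|=\tO(1)$.
\item[(ii)] For $v\in V$, we have $|C(v)|=d(3t+y(v))+\tO(1)$.
\item[(iii)] Let $v\in Q\setminus G_0$. If $-v\in Q$ then $|C(v)\cup C(-v)|=d(4t+O(\delta))$. If $-v\in S$ then $|C(v)|=d(t+O(\delta))$.
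\item[(iv)] Let $v\ne0$. All but $\tO(1)$ elements of $Q\cap(v+\sigma S)$ lie in $V$. All but $\tO(d)$ of the pairs $(q,q')\in Q^2$ with $q=v+\sigma q'$ satisfy $q,q'\in V$ and $q\ne\pm q'$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:C}, (d), and (e) applied to $q\pm q'$. If $v\notin G_0$, then by (e) any two of the four sets $Q\cap(\pm v\pm S)$ share $\tO(1)$ elements. This gives (ii) and, with (b), the first half of (iii). If $-v\in S$, then $v+S\subseteq S-S$ and $-v+S\subseteq S+S$ contain no open elements, while $(v,-)$ is live. This gives the second half. For (iv), apply (e) and (d) respectively to the elements of $-S$. The other exceptions number $O(|G_0|)$.
\end{proof}

By (i), a step taken before $T$ changes $|Q|$ by a factor $1-\tO(N^{-1/2})$. Hence
\begin{equation}\label{eq:d}
d=(1+O(\delta))\sqrt N\,p\ge\tfrac12\delta^{-10}\qquad\text{for all }i\le T.
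\end{equation}

A \emph{class} is a set $[z]=\{z,-z\}$ with $z\notin G_0$. A Schur triple is \emph{proper} if its entries lie in three distinct classes, and these three classes then form a \emph{line}. Each $z\notin G_0$ lies in $O(L)$ improper triples. Let $\cL$ be the hypergraph of classes and lines. Any two classes lie on at most two common lines. A \emph{cycle} in a hypergraph means a cycle in its incidence graph. Lengths and distances count hyperedges.

\begin{lemma}\label{lem:count}
For fixed $m$, the number of connected subhypergraphs of $\cL$ on $m$ classes is $O(N^{(m+1)/2})$. Only $O(N^{m/2})$ of them contain a cycle.
\end{lemma}

\begin{proof}
Start from one class and add the lines in a connected order. A line bringing two new classes has $O(N)$ choices, and any other line has $O(1)$. If $j$ lines bring exactly one new class, this gives $O(N^{(m+1-j)/2})$ choices. If there is a cycle, begin by going round a shortest one. Its last line brings exactly one new class, so $j\ge1$.
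\end{proof}

The next lemma bounds the probability of a fixed configuration. For $\lambda\in\{\log N,2\log N\}$ and $z\notin G_0$, define
\[
f(z)=\begin{cases}1/p& z\in V,\\ 1/p_0& z\in Q\setminus V,\\ 0& z\notin Q,\end{cases}
\qquad\qquad g(z)=\sqrt N\,1_S(z)+(\lambda-t)f(z).
\]
Put $h(z)=0$ unless $[z]\subseteq Q\cup S$. In that case let $h(z)$ be $p^{-4/3}$, $p^{-1/3}p_0^{-1}$ or $p_0^{-4/3}$ according as $|[z]\cap S|$ is $0$, $1$ or $2$. Up to step $i_0$ we have $f\le N^{1/2-\epsilon}$ and $f\le g\le\sqrt N$. Outside Section \ref{sec:spec} we take $\lambda=\log N$.

\begin{lemma}\label{lem:prod}
Fix $z_1,\dots,z_m$ in distinct classes, where $m\le L^2$. Let $\Psi$ be a product containing, for each $j$, one of $f(z_j),g(z_j),h(z_j)$. If $m_g$ of the factors are of type $g$, then
\[
\E\Psi(T)\le(1+\tO(\delta))\lambda^{m_g}.
\]
\end{lemma}

\begin{proof}
We have $\Psi(0)=\lambda^{m_g}$, and $\Psi$ stays zero once it vanishes. Suppose that $i<T$ and $\Psi(i)>0$. For a factor of type $f$ or $g$, let $C_j=C(z_j)$ if $z_j\in V$, and $C_j=\emptyset$ otherwise. For a factor of type $h$, let $C_j$ be the union of the sets $C(z)$ over open $z\in[z_j]$. Let $p^{-\nu_j/3}$ be the power of $p$ in the formula currently defining the $j$th factor, and put $\nu=\sum\nu_j$. Lemma \ref{lem:C} gives $|C_j|=d(\nu_jt+O(\delta))$, and then $|\bigcup C_j|=d(\nu t+\tO(\delta))$.

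Let $\ell$ be the number of $g$-factors with open argument. We split $\E[\Psi(i+1)/\Psi(i)\mid\cF_i]$ according to the chosen element $w$.

First suppose that $w$ lies in none of the classes $[z_j]$. If $w\in\bigcup C_j$ then $\Psi$ vanishes. Otherwise $\Psi$ can increase only through the change in $t$. These choices contribute at most
\[
\Big(1-\frac{\nu t+\tO(\delta)}{\sqrt N}\Big)\Big(1+\frac{\nu t-\ell/(\lambda-t)}{\sqrt N}+\tO(1/N)\Big)
=1-\frac{\ell}{(\lambda-t)\sqrt N}+\tO\Big(\frac{\delta}{\sqrt N}\Big).
\]
Next suppose that $w=z_j$ is the argument of a $g$-factor. Then $\Psi$ is multiplied by at most $(1+O(\delta))\sqrt N\,p/(\lambda-t)$. These $\ell$ choices contribute at most $(1+O(\delta))\ell/((\lambda-t)\sqrt N)$.

Each of the at most $2m$ remaining choices multiplies $\Psi$ by $O(p/p_0)$. It therefore contributes $O(1/(Np_0))=O(N^{-1/2-\epsilon})$.

The total is at most $1+\tO(\delta N^{-1/2})$. Iterating over at most $i_0$ steps proves the lemma.
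\end{proof}

We can now show that (d) and (e) fail at step $T$ with probability $N^{-\omega(1)}$.

For (d), fix $v$ and $j$. For all but $O(L^2)$ values of $q$, the elements $q$ and $v+jq$ lie in two distinct classes. Each such pair shares a class with $O(L)$ others. Let $m=\lceil\log N\rceil$, and sum $\prod_{l\le m}f(q_l)g(v+jq_l)$ over all $(q_1,\dots,q_m)\in G^m$ giving $2m$ distinct classes. At step $T$ this sum has expectation at most $2(N\log N)^m$. If (d) fails for $v,j$, then by \eqref{eq:d} the sum is at least $(L^2d/2)^m(\sqrt N/p)^m\ge(L^2N/4)^m$. This has probability at most $2(4/L)^m=N^{-\omega(1)}$.

For (e), fix $v\ne0$. Each of the two counts increases by $O(1)$ per step. The first increases only if the chosen element $w$ satisfies $w\in\pm v\pm S$ or $2w=\pm v$. The second increases only if $w\in G_0$, or if $w\in-S$ and one of $v\pm w$ is open. Before $T$, condition (d) shows that these events have conditional probability $O(L^2N^{-1/2})$. Since $i_0\le\sqrt{N\log N}$, the Chernoff bound shows that either count exceeds $L^3$ with probability $e^{-\Omega(L^3)}$.

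We use two standard tools. Freedman's inequality \cite{Fr} states that a martingale whose increments are bounded by $K$ in absolute value, and whose conditional variances sum to at most $v$, ever moves distance $a$ from its start with probability at most $2\exp(-a^2/(2v+2Ka))$. It has the following immediate consequence.

\begin{lemma}\label{lem:mart}
Let $Z$ be an adapted sequence with $|\Delta Z|=\tO(\delta^{10})$ and $\E[(\Delta Z)^2\mid\cF_i]=\tO(\delta^{10}N^{-1/2})$ for $i<T$. With probability $1-N^{-\omega(1)}$, for all $i\le T$ the difference $Z(i)-Z(0)$ is within $\delta^2$ of $\sum_{j<i}\E[\Delta Z(j)\mid\cF_j]$.
\end{lemma}

The second tool is the Riesz--Thorin inequality. Every matrix $K$ satisfies
\begin{equation}\label{eq:RT}
\|K\|_k\le\|K\|_2^{2/k}\,\|K\|_\infty^{1-2/k}.
\end{equation}

\section{Tracking the $Q$, $X$ and $Y$ variables}\label{sec:track}

Let $i<T$, let $w$ be the next element chosen, and let $\bar y$ be the average of $y$ over $V$. Since $|Q\setminus V|\le|S|+|G_0|=\tO(|Q|/d)$, Lemma \ref{lem:C} gives
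\begin{equation}\label{eq:Q}
\frac{|C(w)|}{|Q|}=\tO(N^{-1/2}),\qquad
\E\Big[\frac{|C(w)|}{|Q|}\,\Big|\,\cF_i\Big]=\frac{3t+\bar y+\tO(1/d)}{\sqrt N}.
\end{equation}
So $\log(|Q|/(Np))$ has one-step changes $\tO(N^{-1/2})$ and expected one-step changes $\tO(\delta^2N^{-1/2})$. By Lemma \ref{lem:mart}, (a) fails at $T$ with probability $N^{-\omega(1)}$.

We freeze $y_\sigma(v)$ at its last live value. Thus $\Delta y_\sigma(v)=0$ in the step in which $(v,\sigma)$ ceases to be live, and in all later steps.

\begin{lemma}\label{lem:drift}
Let $i<T$ and $v\ne0$. In the statements about $y_\sigma(v)$, suppose also that $(v,\sigma)$ is live. Then
\begin{align}
\sqrt N\,\E[\Delta x_\sigma(v)\mid\cF_i]&=-\frac1{d^2}\sum_{\substack{q,q'\in V\\ q=v+\sigma q'}}\big(y(q)+y(q')-2\bar y\big)+\tO(1/d),\label{eq:dx}\\
\sqrt N\,\E[\Delta y_\sigma(v)\mid\cF_i]&=x_\sigma(v)-\frac1d\sum_{q\in V\cap(v+\sigma S)}\big(y(q)-\bar y\big)+\tO(1/d).\label{eq:dy}
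\end{align}
Both increments are $\tO(1/d)$ and have conditional second moment $\tO(N^{-1/2}/d)$.
\end{lemma}

\begin{proof}
Write $X=X_\sigma(v)$ and $Y=Y_\sigma(v)$. A pair $(q,q')$ counted by $X$ is lost exactly when $w\in C(q)\cup C(q')$. Hence $|\Delta X|\le2|C(w)|=\tO(d)$, and Lemma \ref{lem:C} gives
\[
\sqrt N\,\E[\Delta X\mid\cF_i]=-\sum\big(6t+y(q)+y(q')\big)+\tO(d),
\]
where the sum is over the $X-\tO(d)$ pairs in \eqref{eq:dx}. Also
\[
\Delta x_\sigma(v)=\frac{\Delta X}{d^2}+\frac{2X}{d^2}\frac{|C(w)|}{|Q|}+\tO(N^{-1/2}/d).
\]
Together with \eqref{eq:Q}, this gives \eqref{eq:dx}.

For $Y$, consider only the choices of $w$ that keep $(v,\sigma)$ live. This excludes at most two choices. The variable $Y$ loses $|C(w)\cap(v+\sigma S)|$ elements. If $w\ne\pm v$, this is $\tO(1)$ by (e) applied to $v\pm w$. The only other case is $\sigma=-$ and $w=-v\ne v$. There the loss is $\tO(1)$ by the first part of (e) for $2v$ and the second part for $v$. A given element $q$ is lost for $|C(q)|-O(1)$ of the choices considered.

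The variable $Y$ gains one element if $v+\sigma w\in Q\setminus C(w)$, and none otherwise. There are $X$ choices of $w$ with $v+\sigma w\in Q$. Since $(v,\sigma)$ is live, \eqref{eq:C} shows that $v+\sigma w\in C(w)$ forces $v+2\sigma w\in S\cup-S$, apart from $O(|G_0|)$ values of $w$. By (d), this happens for $\tO(d)$ choices. Counting the excluded choices as giving no change, we obtain
\[
\sqrt N\,\E[\Delta Y\mid\cF_i]=X/d-\sum_{q\in V\cap(v+\sigma S)}\big(3t+y(q)\big)+\tO(1).
\]
The sum has $Y-\tO(1)$ terms. For the choices considered,
\[
\Delta y_\sigma(v)=\frac{\Delta Y}{d}+\frac Yd\frac{|C(w)|}{|Q|}-N^{-1/2}+\tO(N^{-1/2}/d),
\]
and \eqref{eq:dy} follows.

The same estimates show that both increments are $\tO(1/d)$ and have expected absolute value $\tO(N^{-1/2})$. This bounds their second moments.
\end{proof}

By (b) and (c), the right side of \eqref{eq:dx} is $\tO(\delta^2)$. Lemma \ref{lem:mart} therefore gives $x_\sigma(v)=\tO(\delta^2)$ at all steps up to and including $T$. Using this in \eqref{eq:dy} gives the same bound for $y_\sigma(v)$. So (b) fails at $T$ with probability $N^{-\omega(1)}$.

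We turn to (c). Summing Lemma \ref{lem:drift} over $(v,+)$, $(v,-)$ and $(-v,+)$ gives
\[
\sqrt N\,\E[\Delta x\mid\cF_i]=-2B(\Id-J)y+\tO(1/d),\qquad
\sqrt N\,\E[\Delta y\mid\cF_i]=x-A(\Id-J)y+\tO(1/d),
\]
where the errors are coordinatewise. The matrices $A(\Id-J)$ and $B(\Id-J)$ have $2$-norm at most $\rho$ by (f), and $\infty$-norm $\tO(1)$ by (b). By \eqref{eq:RT} their $k$-norms are at most $1$.

Let $\Phi=\sum_{v\in V}(x(v)^k+y(v)^k)$. The set $V$ only shrinks, and removing a term cannot increase $\Phi$. For each $v\in V(i)$ we use the expansion
\[
(z+\Delta z)^k=z^k+kz^{k-1}\Delta z+O\big(z^{k-2}(\Delta z)^2+(\Delta z)^k\big).
\]
By H\"older's inequality, the main terms of the expected changes contribute $O(N^{-1/2}\Phi)$ in total. Since $\tO(1/d)\le\delta^8$, the other terms contribute $O(N^{-1/2}(z^k+\delta^{4k}))$ for each coordinate $z$. Thus
\[
\E[\Delta\Phi\mid\cF_i]\le O(N^{-1/2})\,(\Phi+N\delta^{4k}).
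\]
Initially $y=0$ and $x=O(1/N)$. Therefore $\E\Phi(T)\le e^{O(t_0)}N\delta^{4k}=N^{1+o(1)}\delta^{4k}$. If (c) fails at $T$ then $\Phi(T)>\delta^{2k}$, and this has probability at most $N^{-18}$.

\section{Tracking the matrices $A$ and $B$}\label{sec:spec}

In this section all variables are evaluated at step $T$. For either value of $\lambda$, define a symmetric matrix on $V$ by
\[
K(u,v)=\frac1{Np}\sum_z g(z),
\]
where the sum is over those $z\in S\cup V$ for which $\{u,v,z\}$ is a proper Schur triple.

\begin{lemma}\label{lem:trace}
$\E\tr K^k\le(3\lambda)^k+\tO(\delta)$.
\end{lemma}

\begin{proof}
We have
\[
\tr K^k\le \sum N^{-k}\prod_{j=1}^k f(u_j)g(z_j).
\]
Here the sum is over all sequences in $G$ for which every $\{u_j,u_{j+1},z_j\}$ is a proper Schur triple, with $u_{k+1}=u_1$. There are at most $(3N)^k$ sequences. By Lemma \ref{lem:prod}, those occupying $2k$ distinct classes contribute at most $(3\lambda)^k+\tO(\delta)$ in expectation.

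Suppose that a sequence occupies $m<2k$ classes. Keep one entry from each class, choosing some $z_j$ whenever possible, and let $\ell$ be the number of discarded entries $u_j$. Bound the discarded factors by $f\le N^{1/2-\epsilon}$ and $g\le\sqrt N$. By Lemma \ref{lem:prod}, the term has expectation $\tO(N^{-m/2-\epsilon\ell})$. The lines of the sequence form a connected hypergraph $\cK$, which determines the sequence up to $O(1)$ choices. There are three cases.

\emph{Case 1: $\ell\ge1$ and $\cK$ has a cycle.} By Lemma \ref{lem:count} these terms contribute $\tO(N^{-\epsilon})$.

\emph{Case 2: $\cK$ has no cycle.} The classes $[u_j]$ and the lines between them form a closed walk of $2k$ steps in the incidence tree. This walk spans a subtree with at most $k$ edges. If the subtree has $m_1$ classes and $m_2$ lines, then $m_1+m_2-1\le k$ and $m_1\le2m_2+1$. Hence $\ell\ge k-m_1\ge k/3-1$. By Lemma \ref{lem:count} these terms contribute $O(1/N)$.

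\emph{Case 3: $\ell=0$.} Now $m=k+m'$, where $m'<k$ is the number of classes occupied by the $z_j$. If one of these classes contains a single entry $z_j$, then $u_{j+1}$ and the other $m'-1$ classes determine the sequence up to $O(1)$ choices. This gives $O(N^{m'})$ sequences. Otherwise $m'\le k/2$, and choosing $u_1$ and all $m'$ classes gives $O(N^{m'+1})$ sequences. Both bounds are $O(N^{(m-1)/2})$, so these terms contribute $\tO(N^{-1/2})$.
\end{proof}

Let $\mathcal G$ be the event that (a)--(e) hold at $T$. We have shown that $\Pr(\mathcal G)=1-O(N^{-18})$. On $\mathcal G$, the symmetric matrix $K-A-(\lambda-t)B$ has absolute row sums $\tO(\delta)$. By (b) and Lemma \ref{lem:C}(iv), the row sums of $K$ are then $3\lambda+\tO(\delta)$. Put $K'=(\Id-J)K(\Id-J)$. On $\mathcal G$ it follows that
\begin{equation}\label{eq:comb}
\|(A-3tJ)+(\lambda-t)(B-3J)\|_2\le\|K'\|_2+\tO(\delta).
\end{equation}

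By Jensen's inequality, $\tr K^k\ge\sum\langle K\phi,\phi\rangle^k$ for any orthonormal family of vectors $\phi$. Take a constant vector, and an eigenvector of $K'$ orthogonal to it with eigenvalue $\pm\|K'\|_2$. On $\mathcal G$ this gives
\[
\tr K^k\ge(3\lambda)^k-\tO(\delta)+\|K'\|_2^k.
\]
The trace is always nonnegative, so Lemma \ref{lem:trace} yields $\E[\|K'\|_2^k\,1_{\mathcal G}]=\tO(\delta)$. Since $\rho^k=\delta^{1/2}$, w.h.p.\ the left side of \eqref{eq:comb} is at most $\rho/3$ for both values of $\lambda$. Subtracting gives $\|B-3J\|_2\le2\rho/(3\log N)$, and then $\|A-3tJ\|_2\le\rho$. This proves (f), and with it Proposition \ref{prop:track}.

\section{Tracking the pairs $v,-v$}

\begin{lemma}\label{lem:pairs}
W.h.p., at step $i_0$,
\[
|Q\cap-Q|\sim Np_0^{4/3},\qquad |Q\cap-S|\sim\sqrt N\,t_0p_0^{1/3},\qquad |S\cap-S|=o(N^{1/3}).
\]
\end{lemma}

\begin{proof}
Put $X=|Q\cap-Q|$ and $Y=|Q\cap-S|$, and normalize them as $\xi=X/(Np^{4/3})$ and $\eta=Y/(\sqrt N\,p^{1/3})$. Stop at $T$, or earlier if $|\xi-1|>1$ or $|\eta-t|>1$.

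Before stopping we have $|\Delta X|=\tO(d)$, and $|\Delta Y|=\tO(1)$ by (e). The variable $Y$ gains an element when $w\in Q\cap-Q$, unless $-w\in C(w)$. This exception requires $w\in G_0$ or $2w\in S\cup-S$, so by (d) it covers $\tO(d)$ choices. Lemma \ref{lem:C}(iii) now gives
\begin{align*}
\sqrt N\,\E[\Delta X\mid\cF_i]&=-(4t+O(\delta))X+\tO(1),\\
\sqrt N\,\E[\Delta Y\mid\cF_i]&=X/d-(t+O(\delta))Y+\tO(1).
\end{align*}
So the expected changes of $\xi$ and $\eta$ are $\tO(\delta)N^{-1/2}$ and $(\xi+\tO(\delta))N^{-1/2}$. Their one-step changes are $\tO(N^{-1/3})$. By Lemma \ref{lem:mart}, w.h.p.\ $\xi=1+\tO(\delta)$ and $\eta=t+\tO(\delta)$ throughout, and we do not stop early.

Until we stop, $|S\cap-S|$ has expected increase at most $2(Y+|G_0|)/|Q|$ per step. The total is $\tO(p_0^{-2/3})=\tO(N^{1/3-2\epsilon/3})$, and Markov's inequality completes the proof.
\end{proof}

\section{The hypergraph left at step $i_0$}\label{sec:left}

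From now on $S,Q,V,d$ denote their values at step $i_0$, so $d\sim N^\epsilon$. Let $H$ be the hypergraph on $Q$ whose edges are the sets $e\setminus S$, for Schur triples $e\subseteq Q\cup S$. Its edges have size two or three. The rest of the process is the random greedy algorithm on $H$.

Call a class \emph{present} if it meets $Q\cup S$, and \emph{double} if it is contained in $Q\cup S$. Let $\cD$ be the set of double classes. By Lemma \ref{lem:pairs}, $|\cD|\le N^{1/3+2\epsilon}$. Let $\cL_0$ be the subhypergraph of $\cL$ induced by the present classes. By (b), (d) and (e), its maximum degree is $O(d^2)$. Fix $R=2000$, and call a class \emph{crowded} if it is within distance $R+1$ of a cycle of length at most $2R$ in $\cL_0$.

Let $W\subseteq V$ be the set of open elements outside $G_0$ whose class is not double. Let $H^*\subseteq H$ be the hypergraph on $W$ whose edges come from proper triples in $W\cup S$. Map each vertex of $H^*$ to its class, and each edge to the line of a triple producing it. The edge can be recovered as the set of elements of $W$ whose classes lie on that line. Thus the incidence graph of $H^*$ embeds in that of $\cL_0$.

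Put $d_2=3t_0d$ and $d_3=\frac32d^2$. For $j=2,3$ and distinct $u,v\in W$, let $P_j(u,v)$ be the number of $j$-edges of $H^*$ containing $u$ and $v$, divided by $(j-1)d_j$. Set the diagonal entries to zero. Give each edge the weight $\omega(e)=1/(8d_{|e|})$, and let
\[
P=\tfrac18P_2+\tfrac14P_3,\qquad \Pi=\sum_{\ell\ge0}(\ell+1)P^\ell .
\]
So $P(u,v)$ is the total weight of the edges joining $u$ to $v$. When an argument of $\Pi$ is a set, we sum over that set. For $c\in\cD$, let $\Gamma(c)$ be the set of $u\in W$ such that $[u]$ and $c$ share a line of $\cL_0$.

\begin{lemma}\label{lem:str}
W.h.p.\ the following hold.
\begin{itemize}
\item[(i)] At most $d^3$ improper Schur triples lie in $Q\cup S$.
\item[(ii)] At most $N^{1/10}$ classes are crowded.
\item[(iii)] Each class $c$ lies on $O(1)$ lines of $\cL_0$ that contain a double class other than $c$. At most $N^{1/5}$ lines of $\cL_0$ contain two double classes.
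\item[(iv)] For $j=2,3$, every vertex of $H^*$ lies in $(1+O(\delta))d_j$ edges of size $j$, and $\|P_j-J\|_2=O(\rho)$. In particular, the row sums of $P$ are at most $1/2$ and those of $\Pi$ are at most $4$.
\item[(v)] $\sum_{c\ne c'}\Pi(\Gamma(c),\Gamma(c'))\le N^{1/5}$, where the sum is over $c,c'\in\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
All probabilities and expectations here are restricted to the event in Proposition \ref{prop:track}. By Lemma \ref{lem:prod}, the probability that $m$ given classes are present and $m'$ others are double is $\tO(p_0^{m+4m'/3})$, for fixed $m,m'$.

(i) There are $\tO(N)$ improper triples with nonzero entries. All but $\tO(1)$ of them meet two distinct classes. So the expected count is $\tO(Np_0^2)=\tO(N^{2\epsilon})$.

(ii) By Lemma \ref{lem:count}, the expected number of cycles of length at most $2R$ is $\tO(N^{4R\epsilon})$. Each makes $O(d^{2R+2})$ classes crowded, and $(6R+2)\epsilon<1/10$.

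(iii) Among any $60$ lines through $c$, there are $20$ that pairwise meet only in $c$. So $c$ lies on $60$ lines of the stated kind with probability $\tO((Np_0^{7/3})^{20})=O(N^{-3})$. The expected number of lines with two double classes is $\tO(N^2p_0^{11/3})\le N^{1/6+4\epsilon}$.

(iv) The degrees follow from (b), Lemma \ref{lem:C}(ii) and part (iii). The matrices $3t_0P_2$ and $3P_3$ differ from the restrictions of $A$ and $B$ to $W$ by symmetric matrices with absolute row sums $\tO(1/d)$. Since $|W|=(1-O(N^{-1/7}))|V|$, the norm bounds follow from (f).

(v) First fix $\ell$ and consider the contribution of $P^\ell$. Each term is witnessed by classes $c\ne c'$ and elements $u_0,\dots,u_\ell\in W$ and $z_0,\dots,z_{\ell+1}\in Q\cup S$. Here $\{u_{j-1},u_j,z_j\}$ produces an edge of $H^*$ for $1\le j\le\ell$, while $\{c,[u_0],[z_0]\}$ and $\{c',[u_\ell],[z_{\ell+1}]\}$ are lines. The $j$th edge has weight $O(g(u_j)g(z_j)/N)$. Also $g\ge1/p_0$ on $(Q\cup S)\setminus G_0$. So the term is at most
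\[
O(N^{-\ell}p_0^{17/3})\,h(c)h(c')\prod_j g(u_j)\prod_j g(z_j).
\]
Suppose that its $2\ell+5$ entries occupy $m$ classes. By Lemma \ref{lem:count} there are $O(N^{(m+1)/2})$ such configurations in $G$. Bound $2\ell+5-m$ of the $g$-factors by $\sqrt N$, so that one factor remains in each class, and apply Lemma \ref{lem:prod}. The expected total is $\tO(N^3p_0^{17/3})\le N^{1/6+6\epsilon}$.

For large $\ell$, write $P=\frac38J+E$. Then $\|E\|_2=O(\rho)$, $\|E\|_\infty\le1$, and
\[
P^{\ell}=E^{\ell}+\tfrac38\sum_{j<\ell}P^jJE^{\ell-1-j}.
\]
Choose a constant $\ell_0$ with $\rho^{\ell_0}\le1/N$. The entries of $P^{\ell_0}$ are then $O(1/|W|)$. So the entries of $P^\ell$ are $O(2^{-\ell}/|W|)$, uniformly for $\ell\ge\ell_0$. Together these values of $\ell$ contribute $O(|\cD|^2d^4/|W|)\le N^{1/6+8\epsilon}$.

Markov's inequality and a union bound complete the proof.
\end{proof}

We now fix an outcome of the first $i_0$ steps for which the conclusions of Proposition \ref{prop:track} and Lemmas \ref{lem:pairs} and \ref{lem:str} hold.

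A \emph{route} in $H^*$ is a sequence $v_0,e_1,v_1,\dots,e_m,v_m$ in which $v_{j-1},v_j$ are distinct vertices of the edge $e_j$, and $e_{j+1}\ne e_j$. Its weight is $\prod\omega(e_j)$. The routes of length $m$ from $u$ to $v$ have total weight at most $P^m(u,v)$.

Call $u$ \emph{tame} if distinct routes of length at most $R$ from $u$ have distinct ends. Let $Z_0$ be the set of vertices of $W$ that are not tame. Such a vertex is within distance $R$ of a cycle of length at most $2R$. Hence $|Z_0|\le N^{1/10}$, and $\Gamma(c)\cap Z_0=\emptyset$ when $c$ is not crowded.

We claim that
\begin{equation}\label{eq:long}
\sum_{\ell>R}(\ell+1)P^\ell(u,u')=O(d^{-1000})\qquad\text{for all tame }u,u'.
\end{equation}
Consider a closed walk of length $R$ from $u$, with backtracking allowed. At least half of its steps do not increase the distance from $u$. Since $u$ is tame, at each vertex these steps use one particular edge, so they have total weight at most $1/d$. Thus $P^R(u,u)\le2^Rd^{-R/2}$. The matrix in \eqref{eq:long} has the form $P^{R/2}E'P^{R/2}$ with $\|E'\|_2=O(1)$. Its $(u,u')$ entry is therefore $O\big(\sqrt{P^R(u,u)P^R(u',u')}\big)$, which proves the claim.

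\section{Tracking the process on a tree}\label{sec:tree}

For $u\in W$, let $\mathbb T_u$ be the tree whose \emph{nodes} are the routes from $u$. The \emph{label} of a node is its last vertex. The one or two extensions of a node through a given edge form a \emph{child block} of that node. The root is a block by itself.

Give the nodes independent uniform times in $[0,1]$. The time of a block is the largest time of its nodes. A node is \emph{accepted} if none of its earlier child blocks is accepted, and a block is accepted if all its nodes are. This is almost surely well defined: there are only exponentially many chains of $m$ nodes below a given node, and each has decreasing times with probability $1/m!$.

Let $a_\alpha(r)$ be the probability that the node $\alpha$ has no accepted child block with time less than $r$. Let $s_\alpha(r)$ be the probability that $\alpha$ is accepted and has time less than $r$. For the root of $\mathbb T_u$ we write $a_u$ and $s_u$. By independence,
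\begin{equation}\label{eq:tree}
s_\alpha(r)=\int_0^r a_\alpha,\qquad
a_\alpha(r)=\prod_F\Big(1-\prod_{\beta\in F}s_\beta(r)\Big),
\end{equation}
where $F$ runs over the child blocks of $\alpha$. The subtree at a non-root node labelled $u$ is $\mathbb T_u$ with one child block of the root removed. So only finitely many different functions occur.

We compare them with the solution of
\begin{equation}\label{eq:ode}
b(0)=0,\qquad b'(r)=d\cdot a(r),\qquad a=\exp\big(-3t_0b-\tfrac32b^2\big)=p(t_0+b)/p_0 .
\end{equation}
Since $(1/a)'=3(t_0+b)d\ge d_2$, we have
\begin{equation}\label{eq:ab}
a(r)\le\frac1{1+d_2r},\qquad b(1)\le\frac{\log(1+d_2)}{3t_0}\le t_0 .
\end{equation}

\begin{lemma}\label{lem:stab}
Uniformly over nodes $\alpha$ and $r\in[0,1]$, we have $|d\cdot s_\alpha(r)-b(r)|\le\delta^{1/2}$ and $a_\alpha(r)=(1+o(1))a(r)$. The second estimate remains true if one factor is omitted from the product over $F$ in \eqref{eq:tree}.
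\end{lemma}

\begin{proof}
Work on the largest interval $[0,r_1]\subseteq[0,1]$ on which the first estimate holds for all nodes. On this interval each factor of the product over $F$ is $1-\tO(1/d)$. So a node $\alpha$ labelled $u$ has $a_\alpha=(1+\tO(1/d))a_u$ and $s_\alpha=s_u+\tO(1/d^2)$.

Put $\xi_u=d\cdot s_u-b$. Taking logarithms in \eqref{eq:tree}, and using Lemma \ref{lem:str}(iv) and $\|\xi\|_\infty^2\le\delta$, we get
\[
\log(a_u/a)=-\big((3t_0P_2+3bP_3)\xi\big)_u+\tO(\delta)=\tO(\delta^{1/2}).
\]
Regard $\xi$ as a function of $b$. Its derivative $\dot\xi$ has coordinates $a_u/a-1$. Hence
\[
\dot\xi=-3(t_0+b)J\xi+E_b\xi+\tO(\delta),\qquad E_b=3t_0(J-P_2)+3b(J-P_3).
\]
By Lemma \ref{lem:str}(iv) and \eqref{eq:RT}, $\|E_b\|_k\le1$. The forward solution operators of $\dot\xi=-3(t_0+b)J\xi$ have the form $\Id-\theta J$ with $0\le\theta\le1$, so their $k$-norms are at most $2$. Variation of constants and Gr\"onwall's inequality give
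\[
\|\xi\|_\infty\le\|\xi\|_k\le e^{2t_0}\,\tO(N^{1/k}\delta)=N^{o(1)}\delta^{9/10}.
\]
So the first estimate holds strictly at $r_1$. By continuity $r_1=1$, and the lemma follows.
\end{proof}

To \emph{test} a block $F$, read the times of its nodes and of all their children. Form a single list of all the child blocks, of any node of $F$, that are earlier than their own parent node. Test these in increasing order of time. Answer ``no'' as soon as one of them answers ``yes'', and answer ``yes'' if none does. The answer is ``yes'' exactly when $F$ is accepted. The single list matters, because it lets us abandon a pair as soon as either member fails.

\begin{lemma}\label{lem:read}
Let $F_0,\dots,F_m$ be blocks such that, for each $j\ge1$, the block $F_j$ is the child block of a node of $F_{j-1}$ through an edge $e_j$. The probability that a test started at $F_0$ reads $F_m$ is at most $d^{140}\prod_{j=1}^m\omega(e_j)$.
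\end{lemma}

\begin{proof}
We first bound the probability that $F_m$ is tested. Condition on the times of the nodes in $F_0,\dots,F_m$. Let $r_j$ be the time of $F_j$, and put $\theta_j=1+d_2r_j$. For $F_m$ to be tested we need $r_0>\dots>r_m$, and the following for each $j<m$.
\begin{itemize}
\item The parent of $F_{j+1}$ has no other accepted child block with time less than $r_{j+1}$.
\item If $F_j$ has a second node, that node has no accepted child block with time less than $\min(r_{j+1},r')$, where $r'$ is the smaller of the two times in $F_j$.
\end{itemize}
These events concern disjoint subtrees, so they are independent. By Lemma \ref{lem:stab}, their probabilities are at most $2a(r_{j+1})$ and $2(a(r_{j+1})+a(r'))$ respectively.

If $|F_j|=2$, then $(r_j,r')$ has density $2$ on $r'<r_j$. Integrate out $r'$, using \eqref{eq:ab} and $\max(1/d_2,\,t_0/d)\le d_2/d_3$. The factor contributed by $F_j$ is at most
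\[
8a(r_{j+1})\big(r_ja(r_{j+1})+t_0/d\big)\le\frac{16d_2}{d_3}\,\frac{\theta_j}{\theta_{j+1}^2}.
\]
If $|F_j|=1$, the factor is at most $2/\theta_{j+1}\le16\theta_j/\theta_{j+1}^2$. The density of $r_m$ is at most $2$. So, writing $D_j=d_{|F_j|+1}$, the block $F_m$ is tested with probability at most
\[
2\int_{r_0>\dots>r_m}\ \prod_{j<m}\frac{16d_2\theta_j}{D_j\theta_{j+1}^2}
=2\int_{r_0>\dots>r_m}\frac{D_m\theta_0}{D_0\theta_m}\prod_{j=1}^m\frac{128\,d_2\,\omega(e_j)}{\theta_j}.
\]
This is at most
\[
2(1+d_2)^2\,\frac{(128\log(1+d_2))^m}{m!}\prod_{j=1}^m\omega(e_j)\le2(1+d_2)^{130}\prod_{j=1}^m\omega(e_j).
\]
For $m\ge1$, the block $F_m$ is read only if $F_{m-1}$ is tested. Since $1/\omega(e_m)\le12d^2$ and $d_2=\tO(d)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $u_1,\dots,u_m\in W$ and $Z\subseteq W$. Test the roots of independent trees $\mathbb T_{u_1},\dots,\mathbb T_{u_m}$. Call the run \emph{clean} if the nodes read have distinct labels, none of which lies in $Z$. The probability that the run is not clean is at most
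\[
d^{500}\Big(\sum_j\Pi(u_j,Z\cup Z_0)+\sum_{j\ne l}\Pi(u_j,u_l)+md^{-1000}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:read}, the $j$th test reads a label in $Z$ with probability at most $d^{140}\Pi(u_j,Z)$. By independence, the $j$th and $l$th tests read a common label with probability at most $d^{280}\Pi(u_j,u_l)$.

It remains to consider distinct nodes $\alpha,\alpha'$ of one tree $\mathbb T_u$ that have the same label. Let $F$ be the last block common to the chains of blocks leading to them. Let $\Omega$ be the product of the edge weights over the union of these chains. We claim that both nodes are read with probability at most $d^{420}\Omega$.

If $F$ contains one of the two nodes, the claim follows from Lemma \ref{lem:read} applied to the other. Otherwise the chains continue through different blocks $F'$ and $F''$. Then $F$ must be tested, a test started at $F'$ must read $\alpha$, and a test started at $F''$ must read $\alpha'$. The first event does not depend on the times strictly below $F$. The other two depend on disjoint subtrees strictly below $F$. So the three events are independent, and Lemma \ref{lem:read} proves the claim.

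Write $\alpha=\gamma\beta$ and $\alpha'=\gamma\beta'$, where $\gamma$ is their longest common initial route, and let $z$ be the end of $\gamma$. The chains share at most one block beyond $\gamma$, so $\Omega\le12d^2\omega(\gamma)\omega(\beta)\omega(\beta')$. The routes $\beta\ne\beta'$ start at $z$ and have the same end. The sum of $\omega(\beta)\omega(\beta')$ over all such pairs is at most $\Pi(z,z)\le4$. If $z$ is tame, their lengths add up to more than $R$, so the sum is $O(d^{-1000})$ by \eqref{eq:long}. Summing over $\gamma$, we find that the test of $\mathbb T_u$ repeats a label with probability $O\big(d^{422}(\Pi(u,Z_0)+d^{-1000})\big)$.
\end{proof}

\section{Finishing the process}\label{sec:finish}

Give the elements of $Q$ independent uniform times in $[0,1]$. Scan them in increasing order, adding each to a set $I$ unless it would complete an edge of $H$. Then $S\cup I$ is distributed as the final set of the process. Say that an edge \emph{rejects} one of its vertices if all its other vertices are earlier and lie in $I$. A vertex lies in $I$ exactly when no edge rejects it.

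We couple these times with the tests in Lemma \ref{lem:clean}. When a node is first read, give it the time of its label if that label is new, and a fresh uniform time otherwise. The tests then have the correct distribution. In a clean run, every node read carries the time of its label. We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that the run is clean, and that no non-root node read has its label in an edge of $H\setminus H^*$. Then the test of a root $u$ answers ``yes'' exactly when no edge of $H^*$ rejects $u$.
\end{itemize}
Indeed, the edge leading to a tested non-root block contains a later vertex, so it rejects no label in that block. Every other edge of $H$ through one of these labels corresponds to a child block. By induction over the recursive calls, the test of a non-root block answers ``yes'' exactly when all its labels lie in $I$. This gives $(*)$.

Let $Z_1$ be the set of vertices of $W$ that lie in improper triples within $Q\cup S$. If a vertex of $W$ lies in an edge $e\in H\setminus H^*$, then it belongs either to $Z_1$ or to $\Gamma(c)$ for a double class $c$ meeting $e$.

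\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z=Z_1\cup\bigcup_{c\in\cD}\Gamma(c)$. Both $|Z\cup Z_0|$ and $|Q\setminus W|$ are at most $N^{2/5}$, while $|W|\ge\sqrt N$. Choose $u_1,u_2\in W$ independently and uniformly. The matrix $\Pi$ is symmetric with row sums at most $4$. So by Lemma \ref{lem:clean}, the run fails to be clean with probability
\[
O\big(d^{500}(N^{-1/10}+d^{-1000})\big)=O(d^{-400}).
\]
In a clean run, $(*)$ shows that the tests correctly decide whether $u_1$ and $u_2$ lie in $I$.

Let $\bar s$ be the average of $s_u(1)$ over $W$, and let $\Xi=|I\cap W|/|W|$. We have shown that $\E\Xi=\bar s+O(d^{-400})$ and $\E\Xi^2=\bar s^2+O(d^{-400})$. So w.h.p.\ $|\Xi-\bar s|\le d^{-100}$. By Lemma \ref{lem:stab},
\[
|S\cup I|=\sqrt N\,\big(t_1+O(\delta^{1/2})\big),\qquad\text{where } t_1=t_0+b(1).
\]

Separating variables in \eqref{eq:ode} gives $\int_{t_0}^{t_1}1/p=d/p_0=(1+O(\delta))\sqrt N$. Also $\int_0^{t_0}1/p\le t_0/p_0=O(\delta\sqrt N)$. By \eqref{eq:M}, the number $\tau=M/\sqrt N$ satisfies $\int_0^\tau1/p=\sqrt N$. Since $\int_0^t1/p\sim1/(3tp(t))$ as $t\to\infty$, the logarithmic derivative of this integral tends to infinity. Hence
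\begin{equation}\label{eq:t1}
t_1=\tau+O(\delta),\qquad 1/p(t_1)\sim3\tau\sqrt N\sim\sqrt{3N\log N}.
\end{equation}
This proves the theorem with $\kappa=\epsilon/20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Call a double class \emph{isolated} if it is not crowded, shares no line of $\cL_0$ with another double class, and meets no improper triple within $Q\cup S$. By Lemma \ref{lem:str}, only $O(N^{1/5})$ double classes are not isolated. For $j=1,2$, let $\cD_j$ be the set of isolated classes with exactly $j$ open elements. By Lemma \ref{lem:pairs},
\begin{equation}\label{eq:Dj}
|\cD_1|\sim t_0\sqrt N\,p_0^{1/3},\qquad |\cD_2|\sim\tfrac12d\sqrt N\,p_0^{1/3}.
\end{equation}
Both exceed $N^{1/3}$. The other classes and $G_0$ contribute $o(N^{1/3})$ to the final count.

Let $c=[v]\in\cD_1\cup\cD_2$, with $v$ open. For $q,q'\in Q\cup S$, call the set $\{q,q'\}\setminus S$ a \emph{link} of type $v$, $-v$ or $0$ according as $q+q'=v$, $q+q'=-v$ or $q-q'=v$. All links lie in $W$. The edges through an open $z\in c$ are the unions of $\{z\}$ with the links of types $z$ and $0$.

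If $c\in\cD_1$, then $-v\in S$, so every link of type $0$ is itself an edge. When studying such a class we delete from $H$ the edges formed by $v$ and these links, which does not change $I$. We then keep only the links of type $v$. If $c\in\cD_2$, we keep all the links. Let $U_c\subseteq\Gamma(c)$ be the union of the links kept.

By (b), the links of type $z$, for open $z\in c$, consist of $(1+O(\delta))d_2/3$ singletons and $(1+O(\delta))d_3/3$ pairs. For $c\in\cD_2$, type $0$ has $(2+O(\delta))d_2/3$ singletons and $(2+O(\delta))d_3/3$ pairs.

A line of $\cL_0$ through $c$ determines $\{q,q'\}$, since its other two classes are not double. At most one of the four relations $q\pm q'=\pm v$ can hold. So the links kept correspond to distinct lines, and none of these is the line of an edge of $H^*$. Since $c$ is not crowded, these links are pairwise disjoint, and no two vertices of $U_c$ are within distance $R$ in $H^*$. By \eqref{eq:long},
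\begin{equation}\label{eq:Uc}
\Pi(u,u')=O(d^{-1000})\qquad\text{for distinct }u,u'\in U_c .
\end{equation}

Name the elements of $c$ so that $v$ has time $r$ and $-v$ has time $r'<r$, where $r'=0$ if $-v\in S$. Once $-v$ has been chosen, no link of type $0$ can be completed. So $c\subseteq S\cup I$ exactly when the following event $\mathcal A_c$ holds: $I$ contains no link of type $-v$ or $0$ with all its times less than $r'$, and no link of type $v$ with all its times less than $r$.

Define $\mathcal A_c^*$ in the same way for independent trees rooted at the vertices of $U_c$, with the accepted roots and their times in place of $I$. By Lemma \ref{lem:stab} and the link counts, its probability given $r,r'$ is $(1+o(1))a(r')a(r)^{1/3}$, uniformly. Thus $\Pr(\mathcal A_c^*)\sim\pi_j$ uniformly over $c\in\cD_j$, where
\[
\pi_1=\int_0^1a^{1/3},\qquad \pi_2=\frac2d\int_0^1b\,a^{1/3}.
\]
By \eqref{eq:t1}, both are at least $a(1)^{4/3}\ge d^{-3}$.

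Fix $j$, and choose $c,c'\in\cD_j$ independently and uniformly. They coincide with probability at most $N^{-1/3}$. When they differ, run the coupled tests from all vertices of $U_c$ and $U_{c'}$, with
\[
Z=Z_1\cup\bigcup_{c''\in\cD\setminus\{c,c'\}}\Gamma(c'').
\]
By Lemma \ref{lem:str}(iii), each vertex lies in $O(1)$ of the sets $\Gamma(c)$. Hence $\sum_c\Pi(\Gamma(c),Z_0\cup Z_1)=O(N^{1/10})$. Now average Lemma \ref{lem:clean} over $c$ and $c'$, using this bound, Lemma \ref{lem:str}(v) and \eqref{eq:Uc}. The run fails to be clean with probability
\[
O\big(d^{500}(N^{1/5-1/3}+d^{-996})\big)=O(d^{-400}).
\]

Suppose that the run is clean. By $(*)$, a vertex of $U_c$ lies in $I$ exactly when its root is accepted and no edge meeting $c$ rejects it. In particular, $\mathcal A_c^*$ implies $\mathcal A_c$. Conversely, suppose that some link violates $\mathcal A_c^*$. Its vertices are earlier than each element of $c$ with which it forms an edge, and they lie in no other link that was kept. So no edge meeting $c$ rejects them. They therefore lie in $I$, and the link violates $\mathcal A_c$. Thus the two events agree, and the same is true for $c'$.

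The events $\mathcal A_c^*$ and $\mathcal A_{c'}^*$ are independent. The second moment argument of the previous proof now shows that w.h.p.\ $(1+o(1))\pi_j|\cD_j|$ classes of $\cD_j$ lie in $S\cup I$. Each of these classes contributes two elements. By \eqref{eq:Dj} and the substitution $t=t_0+b(r)$,
\[
2\big(\pi_1|\cD_1|+\pi_2|\cD_2|\big)\sim2\sqrt N\,p_0^{1/3}\int_0^1(t_0+b)\,a^{1/3}
\sim\int_{t_0}^{t_1}2te^{t^2}\,dt=p(t_1)^{-2/3}-p_0^{-2/3}.
\]
By \eqref{eq:t1}, this is $(1+o(1))(3N\log N)^{1/3}$.
\end{proof}

\end{document}
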